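\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{amsrefs}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sa}{\mathrm{sa}}
\newcommand{\UCP}{\operatorname{UCP}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title[One test function for nc majorization]{A single test function for noncommutative majorization}
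\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and elementary proof of the Kennedy--Skoufranis characterization of noncommutative majorization in terms of unital completely positive maps. The proof tests the order against one explicit convex function, the sum of a Choi matrix and a quadratic penalty, and then takes a trace. It requires no noncommutative Choquet theory and no separation theorem. Beyond the tracial case, the original statement needs a correction to the domain of the interpolating map, as we show by an example in dimension three. We prove the corrected statement for every faithful unital completely positive reference map, and we characterize the original interpolation condition in the same generality.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Majorization, in the sense of Hardy, Littlewood and P\'olya \cite{HLP1952}, can be described by inequalities or by averaging. For self-adjoint $n \times n$ matrices $a$ and $b$, the first description says that $\Tr f(a) \leq \Tr f(b)$ for every convex function $f : \bR \to \bR$. The second says that $a$ is the image of $b$ under a trace-preserving unital completely positive (ucp) map. Kennedy and Skoufranis \cite{KS2026} recently carried this equivalence over to noncommuting tuples, using the noncommutative (nc) Choquet theory of Davidson and Kennedy \cite{DK2025}. The underlying interpolation problem had earlier been treated by semidefinite programming \cite{HKM2017} and by entropy inequalities \cite{GJBDM2018}.

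The purpose of this paper is to derive their characterization directly from the definitions. In the noncommutative theory, convex functions are replaced by \emph{nc majorization functions}. Such a function $F$ is defined on an nc ball $K$ and has an order $p \leq \infty$. It assigns to a tuple $x$ of $n \times n$ matrices a set $F(x)$ of self-adjoint elements of $\M_p(\M_n)$. The details are recalled in Sections~\ref{sec:convexity} and~\ref{sec:functions}.

Fix $k,m,n \in \bN$ and a ucp map $\psi : \M_n \to \M_m$ that is \emph{faithful}, i.e.\ annihilates no nonzero positive matrix. Let $a,b \in \M_n^k$ be tuples of self-adjoint matrices, let $K$ be a closed nc $k$-ball containing them, and let $\B \subseteq \M_n$ be the unital C*-algebra generated by the entries of $b$. We abbreviate the equations $\Phi(b_i) = a_i$, $1 \leq i \leq k$, to $\Phi(b) = a$.

\begin{defn} \label{defn:intro}
Following \cite{KS2026}*{Definition 5.2}, write $a \prec_\psi b$ if for every $p \leq \infty$, every nc majorization function $F$ of order $p$ on $K$ and every $\beta \in F(b)$, there is $\alpha \in F(a)$ with
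\[
(\id_{\M_p} \otimes \psi)(\alpha) \leq (\id_{\M_p} \otimes \psi)(\beta).
\]
Write $a \prec_\psi^{\B} b$ if this is required only for $\beta \in F(b) \cap \M_p(\B)$.
\end{defn}

The main theorem of Kennedy and Skoufranis \cite{KS2026}*{Theorems 1.5 and 5.3} asserts that $a \prec_\psi b$ is equivalent to the condition
\begin{equation} \label{eq:I}
\text{there is a ucp } \Phi : \B \to \M_n \text{ with } \psi \circ \Phi = \psi|_\B \text{ and } \Phi(b) = a. \tag{I}
\end{equation}
One half of this assertion is false as stated: in Section~\ref{sec:necessity} we exhibit a faithful state $\psi$ on $\M_3$ and matrices $a,b$ that satisfy \eqref{eq:I} but not $a \prec_\psi b$. The argument in \cite{KS2026} applies $\id_{\M_p} \otimes \Phi$ to an arbitrary $\beta \in F(b)$, although $\beta$ need not have entries in the domain $\B$ of $\Phi$. There are two natural repairs, namely to enlarge the domain or to restrict $\beta$. We will prove that both work, with no additional hypothesis on $\psi$, $a$ or $b$.

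\begin{thm} \label{thm:main}
With the notation above, the following statements hold.
\begin{enumerate}
\item We have $a \prec_\psi b$ if and only if there is a ucp map $\Phi : \M_n \to \M_n$ with $\psi \circ \Phi = \psi$ and $\Phi(b) = a$. In particular, $a \prec_\psi b$ implies \eqref{eq:I}.
\item We have $a \prec_\psi^\B b$ if and only if \eqref{eq:I} holds.
\item If there is a $\psi$-preserving conditional expectation from $\M_n$ onto $\B$, then $a \prec_\psi b$ if and only if \eqref{eq:I} holds.
\end{enumerate}
\end{thm}

The hypothesis in (3) is satisfied when $\B = \M_n$, and also when $\psi$ is the normalized trace $\tr_n$. The tracial theorem \cite{KS2026}*{Corollary 1.6} therefore needs no correction. It is the case $\psi = \tr_n$ of (1).

\begin{cor}
We have $a \prec_{\tr_n} b$ if and only if some trace-preserving ucp map on $\M_n$ sends $b$ to $a$.
\end{cor}

The proof in \cite{KS2026} lifts the Choi matrix of $\B$ to the C*-algebra of continuous nc functions on $K$ and forms a convex envelope. It then relies on two structure theorems for these envelopes, \cite{DK2025}*{Theorems 7.4.3 and 7.5.1}. We instead write down a test function. Its value at $x$ consists of the matrices that dominate
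\[
c(\Theta) + 1_n \otimes \sum_{i=1}^k (x_i - \Theta(b_i))^*(x_i - \Theta(b_i))
\]
for some ucp map $\Theta$ on $\M_n$, where $c(\Theta)$ is the Choi matrix of $\Theta$. This function is convex by the Schwarz inequality. Testing $a \prec_\psi b$ against it produces a map $\Theta$ and one matrix inequality, and the trace of that inequality shows that $\Theta$ has all the required properties.

The ideas of testing the order on a Choi matrix, and of using faithfulness to make a square vanish, come from \cite{KS2026}. So does the choice $\alpha = (\id_{\M_p} \otimes \Phi)(\beta)$ in the converse. The quadratic penalty is modelled on Moreau's regularization of convex functions \cite{M1965}. Projecting away an auxiliary variable, here $\Theta$, is a familiar way to construct matrix convex sets; see \cite{HKM2017}.

Section~\ref{sec:convexity} collects notation and the textbook facts that we use. The test function is constructed in Section~\ref{sec:functions}. In Section~\ref{sec:majorization} we prove Theorem~\ref{thm:main}, in the more general setting of \cite{KS2026}*{Theorem 5.6} where $a$ and $b$ may have different sizes. Section~\ref{sec:necessity} contains the counterexample.

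\section{Noncommutative convexity} \label{sec:convexity}

For $l \leq \infty$, fix a Hilbert space $H_l$ of dimension $l$, separable if $l = \infty$. Let $\M_{l',l}$ be the space of bounded operators from $H_l$ to $H_{l'}$ with its weak* topology, and put $\M_l = \M_{l,l}$. We regard $\M_p(\M_l)$ as the algebra of bounded operators on $H_p \otimes H_l$. For a subalgebra $\A \subseteq \M_n$ with $n < \infty$, we put $\M_p(\A) = \M_p \otimes \A$. The unnormalized trace of a finite matrix is denoted by $\Tr$.

An \emph{nc convex combination} of a finite or bounded infinite sequence $x^{(j)} \in \M_{l_j}^k$ is a tuple
\[
\sum_j v_j^* x^{(j)} v_j, \quad \text{where } v_j \in \M_{l_j,l} \text{ and } \sum_j v_j^* v_j = 1_l.
\]
Here products are taken entrywise and sums converge weak*. The \emph{closed nc $k$-ball} of radius $r > 0$ is $K = \sqcup_{l \leq \infty} K_l$, where
\[
K_l = \Big\{ x \in \M_l^k : \sum_{i=1}^k x_i^* x_i \leq r^2 1_l \Big\}.
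\]
Each $K_l$ is compact, and $K$ is closed under nc convex combinations.

For $n \in \bN$ and $l \leq \infty$, let $\UCP(\M_n,\M_l)$ be the set of ucp maps from $\M_n$ to $\M_l$. The \emph{Choi matrix} of such a map $\Theta$ is
\[
c(\Theta) = \sum_{s,t=1}^n e_{st} \otimes \Theta(e_{st}) \in \M_n(\M_l),
\]
where the $e_{st}$ are the standard matrix units. It determines $\Theta$. Since $\sum_{s,t} e_{st} \otimes e_{st}$ is $n$ times a projection, $0 \leq c(\Theta) \leq n 1$. If $l < \infty$, then $\Tr c(\Theta) = \Tr \Theta(1_n) = l$.

We will use three standard facts; see \cite{C1975} and \cite{P2002}.
\begin{enumerate}
\item[(a)] If $l < \infty$, then every $\Theta \in \UCP(\M_n,\M_l)$ has a Kraus decomposition $\Theta(y) = \sum_j v_j^* y v_j$, with finitely many $v_j \in \M_{n,l}$ satisfying $\sum_j v_j^* v_j = 1_l$.
\item[(b)] The set $\UCP(\M_n,\M_l)$ is compact for pointwise weak* convergence. This follows from the Banach--Alaoglu theorem.
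\item[(c)] Every unital C*-subalgebra $\A \subseteq \M_n$ admits a trace-preserving conditional expectation. A conditional expectation is a ucp map $E : \M_n \to \A$ that fixes $\A$ pointwise.
\end{enumerate}
We will also use the Schwarz inequality: if $y = \sum_j v_j^* y_j v_j$ is an nc convex combination of operators, then
\begin{equation} \label{eq:schwarz}
y^* y \leq \sum_j v_j^* y_j^* y_j v_j.
\end{equation}
Indeed, the column $v$ with entries $v_j$ is an isometry, and for $z = \oplus_j y_j$ we have $y^*y = v^* z^* v v^* z v \leq v^* z^* z v$.

\section{Multivalued noncommutative functions} \label{sec:functions}

The next definition combines Definitions 4.1, 4.3 and 5.1 of \cite{KS2026}.

\begin{defn} \label{defn:function}
Let $K$ be a closed nc $k$-ball and let $p \leq \infty$. An \emph{nc majorization function of order $p$} on $K$ assigns to each $l \leq \infty$ and $x \in K_l$ a nonempty set $F(x) \subseteq \M_p(\M_l)_{\sa}$, containing $\alpha'$ whenever $\alpha' \geq \alpha \in F(x)$, such that the following hold.
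\begin{enumerate}
\item \emph{Boundedness.} There is $\lambda > 0$ such that, for all $x \in K$, every element of $F(x)$ dominates an element of $F(x)$ of norm at most $\lambda$.
\item \emph{Convexity.} If $x = \sum_j v_j^* x^{(j)} v_j$ is an nc convex combination in $K$ and $\alpha_j \in F(x^{(j)})$ is a bounded sequence, then
\[
\sum_j (1_p \otimes v_j)^* \alpha_j (1_p \otimes v_j) \in F(x).
\]
\item \emph{Lower semicontinuity.} For every $l \leq \infty$, the graph $\{(x,\alpha) : x \in K_l,\ \alpha \in F(x)\}$ is weak* closed.
\end{enumerate}
\end{defn}

In \cite{KS2026}, $F$ is also required to be unitarily equivariant. This follows by applying (2) to a unitary and to its adjoint.

We now introduce the test function. Let $n \in \bN$ and $b \in K_n$. For $l \leq \infty$, $x \in K_l$ and $\Theta \in \UCP(\M_n,\M_l)$, put
\begin{align*}
d(x,\Theta) &= \sum_{i=1}^k (x_i - \Theta(b_i))^*(x_i - \Theta(b_i)), \\
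g(x,\Theta) &= c(\Theta) + 1_n \otimes d(x,\Theta),
\end{align*}
and define
\[
F_b(x) = \{ \alpha \in \M_n(\M_l)_{\sa} : \alpha \geq g(x,\Theta) \text{ for some } \Theta \in \UCP(\M_n,\M_l) \}.
\]
A map $\Theta$ as in this formula will be called a \emph{witness} for $(x,\alpha)$.

\begin{prop} \label{prop:test}
The function $F_b$ is an nc majorization function of order $n$.
\end{prop}

\begin{proof}
Each $F_b(x)$ is nonempty and upward closed. If $r$ is the radius of $K$, then $\|g(x,\Theta)\| \leq n + 4kr^2$, so $F_b$ is bounded.

For convexity, let $x = \sum_j v_j^* x^{(j)} v_j$ and $\alpha_j \in F_b(x^{(j)})$ be as in Definition~\ref{defn:function}(2). Choose witnesses $\Theta_j$ for $(x^{(j)},\alpha_j)$ and form the ucp map $\Theta = \sum_j v_j^* \Theta_j(\cdot) v_j$. Then
\begin{align*}
c(\Theta) &= \sum_j (1_n \otimes v_j)^* c(\Theta_j) (1_n \otimes v_j), \\
d(x,\Theta) &\leq \sum_j v_j^* d(x^{(j)},\Theta_j) v_j,
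\end{align*}
where the second line is \eqref{eq:schwarz} for $y_j = x_i^{(j)} - \Theta_j(b_i)$, summed over $i$. Hence $g(x,\Theta) \leq \sum_j (1_n \otimes v_j)^* \alpha_j (1_n \otimes v_j)$, as required.

For lower semicontinuity, note that $\Theta$ is a witness for $(x,\alpha)$ precisely when
\[
\langle c(\Theta)\xi,\xi \rangle + \sum_{i=1}^k \big\| \big(1_n \otimes (x_i - \Theta(b_i))\big)\xi \big\|^2 \leq \langle \alpha \xi,\xi \rangle
\]
for all $\xi \in H_n \otimes H_l$. The norm of a Hilbert space is weakly lower semicontinuous, so this is a closed condition on $(x,\alpha,\Theta)$. Given a convergent net in the graph of $F_b$, by (b) we may pass to a subnet along which the witnesses converge. Their limit is a witness for the limit of the net.
\end{proof}

\section{Noncommutative majorization} \label{sec:majorization}

All parts of Theorem~\ref{thm:main} will come from one result, in which the domain of $\Phi$ is a parameter. Throughout this section, $k,m,n_1,n_2 \in \bN$, and $\psi_1 : \M_{n_1} \to \M_m$ and $\psi_2 : \M_{n_2} \to \M_m$ are ucp maps, of which the first is faithful. We fix tuples of self-adjoint matrices $a \in \M_{n_1}^k$ and $b \in \M_{n_2}^k$, a closed nc $k$-ball $K$ containing both, and a unital C*-subalgebra $\A \subseteq \M_{n_2}$ containing the entries of $b$.

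\begin{defn}
Write $a \prec^\A_{\psi_1,\psi_2} b$ if for every $p \leq \infty$, every nc majorization function $F$ of order $p$ on $K$ and every $\beta \in F(b) \cap \M_p(\A)$, there is $\alpha \in F(a)$ with
\begin{equation} \label{eq:order}
(\id_{\M_p} \otimes \psi_1)(\alpha) \leq (\id_{\M_p} \otimes \psi_2)(\beta).
\end{equation}
\end{defn}

For $\A = \M_{n_2}$, this is the order $\prec_{\psi_1,\psi_2}$ of \cite{KS2026}*{Definition 5.5}.

\begin{thm} \label{thm:key}
The following are equivalent:
\begin{enumerate}
\item $a \prec^\A_{\psi_1,\psi_2} b$;
\item There is a ucp map $\Phi : \A \to \M_{n_1}$ with $\psi_1 \circ \Phi = \psi_2|_\A$ and $\Phi(b) = a$.
\end{enumerate}
\end{thm}

\begin{proof}
Put $n = n_2$, and let $E : \M_n \to \A$ be a conditional expectation. When $\A = \M_n$, this is the identity map.

(2) $\Rightarrow$ (1) Take a Kraus decomposition $\Phi(E(y)) = \sum_j v_j^* y v_j$. Since $E(b) = b$, it expresses $a = \sum_j v_j^* b v_j$ as an nc convex combination. Let $F$ be an nc majorization function of order $p$ and let $\beta \in F(b) \cap \M_p(\A)$. By convexity,
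\[
\alpha := (\id_{\M_p} \otimes \Phi)(\beta) = \sum_j (1_p \otimes v_j)^* \beta (1_p \otimes v_j) \in F(a).
\]
As $\psi_1 \circ \Phi = \psi_2|_\A$, \eqref{eq:order} holds with equality.

(1) $\Rightarrow$ (2) Since $d(b,E) = 0$, the matrix $\beta = c(E)$ belongs to $F_b(b) \cap \M_n(\A)$. By Proposition~\ref{prop:test} and (1), some $\alpha \in F_b(a)$ satisfies \eqref{eq:order}. Let $\Theta \in \UCP(\M_n,\M_{n_1})$ be a witness for $(a,\alpha)$ and put $d = d(a,\Theta) \geq 0$. Applying $\id_{\M_n} \otimes \psi_1$ to $g(a,\Theta) \leq \alpha$ and using \eqref{eq:order}, we obtain
\[
\delta := c(\psi_2 \circ E) - c(\psi_1 \circ \Theta) - 1_n \otimes \psi_1(d) \geq 0.
\]
Both Choi matrices have trace $m$, so
\[
0 \leq \Tr \delta = -n \Tr \psi_1(d) \leq 0.
\]
The positive matrices $\delta$ and $\psi_1(d)$ therefore vanish. Faithfulness gives $d = 0$, that is, $\Theta(b) = a$. The equation $\delta = 0$ now gives $\psi_1 \circ \Theta = \psi_2 \circ E$. Hence $\Phi = \Theta|_\A$ satisfies (2).
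\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:key} with $\psi_1 = \psi_2 = \psi$. The choices $\A = \M_n$ and $\A = \B$ give (1) and (2), respectively. For (3), let $E : \M_n \to \B$ be a conditional expectation with $\psi \circ E = \psi$. If $\Phi$ satisfies \eqref{eq:I}, then $\Phi \circ E$ is a $\psi$-preserving ucp map on $\M_n$ sending $b$ to $a$, so $a \prec_\psi b$ by (1). The converse is contained in (1).
\end{proof}

\begin{rem}
The order is also described in \cite{KS2026} by the inclusions
\[
(\id_{\M_p} \otimes \psi_1)(F(a)) \supseteq (\id_{\M_p} \otimes \psi_2)(F(b)),
\]
which amounts to demanding equality in \eqref{eq:order}. The proof above yields equality, so Theorem~\ref{thm:key} holds under either convention. It also shows that the order does not depend on $K$, and that it is decided by the single function $F_b$. This function depends only on $b$ and has order $n_2$, to be compared with the bound $2n_2^2+2$ in \cite{KS2026}*{Remark 5.7}.
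\end{rem}

\section{Necessity of changing the domain} \label{sec:necessity}

It remains to show that the hypothesis in Theorem~\ref{thm:main}(3) cannot be dropped. The verification below uses only the definitions. The obstruction behind it is the monotonicity of the trace norm under quantum channels, as in the criterion of Alberti and Uhlmann \cite{AU1980}.

\begin{prop}
Let $k = 1$ and $n = 3$. Define a faithful state on $\M_3$ by $\psi(y) = (8y_{11} + 2y_{22} + 5y_{33})/15$, and let
\[
a = \begin{bmatrix} 1&0&0 \\ 0&1&0 \\ 0&0&-1 \end{bmatrix}, \quad
b = \begin{bmatrix} 0&1&0 \\ 1&0&0 \\ 0&0&1 \end{bmatrix}.
\]
Then \eqref{eq:I} holds, but $a \prec_\psi b$ does not.
\end{prop}

\begin{proof}
We have $a^2 = b^2 = 1_3$ and $\B = \operatorname{span}\{1_3,b\}$. The formula $\Phi(s1_3 + tb) = s1_3 + ta$ therefore defines a unital $*$-homomorphism on $\B$. It preserves $\psi$ because $\psi(a) = \psi(b) = 1/3$. This proves \eqref{eq:I}.

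Let $K$ be any closed nc $1$-ball containing $a$ and $b$, and let $r \geq 1$ be its radius. For $x \in K_l$, let $G(x)$ be the set of $\alpha \in (\M_l)_{\sa}$ for which there is $\gamma \in (\M_l)_{\sa}$ with
\[
\pm \re x \leq \gamma \leq 2r 1_l \quad \text{and} \quad \gamma \leq \alpha.
\]
This set is upward closed and contains $r1_l$. Any such $\gamma$ belongs to $G(x)$ and satisfies $0 \leq \gamma \leq 2r1_l$, so $G$ is bounded. The displayed inequalities in $(x,\gamma,\alpha)$ are preserved by nc convex combinations and by weak* limits, and $\gamma$ ranges over a weak* compact set. Hence $G$ is convex and lower semicontinuous, so it is an nc majorization function of order $1$.

The matrix $\beta = \diag(1/2,2,1)$ satisfies $\pm b \leq \beta \leq 2r1_3$. Thus $\beta \in G(b)$, and $\psi(\beta) = 13/15$. However, every $\alpha \in G(a)$ dominates both $a$ and $-a$, so each of its diagonal entries is at least $1$. Consequently $\psi(\alpha) \geq 1 > \psi(\beta)$ for all $\alpha \in G(a)$, and $a \prec_\psi b$ fails.
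\end{proof}

\begin{bibdiv}
\begin{biblist}

\bib{AU1980}{article}{
  author={Alberti, P.M.},
  author={Uhlmann, A.},
  title={A problem relating to positive linear maps on matrix algebras},
  journal={Rep. Math. Phys.},
  volume={18},
  date={1980},
  pages={163--176}
}

\bib{C1975}{article}{
  author={Choi, M.-D.},
  title={Completely positive linear maps on complex matrices},
  journal={Linear Algebra Appl.},
  volume={10},
  date={1975},
  pages={285--290}
}

\bib{DK2025}{article}{
  author={Davidson, K.R.},
  author={Kennedy, M.},
  title={Noncommutative Choquet theory},
  journal={Mem. Amer. Math. Soc.},
  volume={316},
  number={1608},
  date={2025}
}

\bib{GJBDM2018}{article}{
  author={Gour, G.},
  author={Jennings, D.},
  author={Buscemi, F.},
  author={Duan, R.},
  author={Marvian, I.},
  title={Quantum majorization and a complete set of entropic conditions for quantum thermodynamics},
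  journal={Nat. Commun.},
  volume={9},
  date={2018},
  pages={5352}
}

\bib{HLP1952}{book}{
  author={Hardy, G.H.},
  author={Littlewood, J.E.},
  author={P{\'o}lya, G.},
  title={Inequalities},
  publisher={Cambridge University Press},
  date={1952}
}

\bib{HKM2017}{article}{
  author={Helton, J.W.},
  author={Klep, I.},
  author={McCullough, S.},
  title={The tracial Hahn--Banach theorem, polar duals, matrix convex sets, and projections of free spectrahedra},
  journal={J. Eur. Math. Soc.},
  volume={19},
  date={2017},
  pages={1845--1897}
}

\bib{KS2026}{article}{
  author={Kennedy, M.},
  author={Skoufranis, P.},
  title={Noncommutative majorization},
  eprint={arXiv:2609.02799},
  date={2026}
}

\bib{M1965}{article}{
  author={Moreau, J.-J.},
  title={Proximit{\'e} et dualit{\'e} dans un espace hilbertien},
  journal={Bull. Soc. Math. France},
  volume={93},
  date={1965},
  pages={273--299}
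}

\bib{P2002}{book}{
  author={Paulsen, V.},
  title={Completely bounded maps and operator algebras},
  publisher={Cambridge University Press},
  date={2002}
}

\end{biblist}
\end{bibdiv}
\end{document}
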